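\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}

\newcommand{\cH}{{\mathcal H}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\mac}{\operatorname{mac}}
\newcommand{\fmac}{\operatorname{fmac}}
\newcommand{\slim}{\operatorname*{s-lim}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\bigskip\noindent{\bf {\em Proof.}} }

\begin{document}

\title[$K_0$ and Absolutely Continuous Spectra]{$K_0$ and Absolutely
Continuous Spectra: An Elementary Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Voiculescu's theorem that absolutely continuous
multiplicity describes the $K_0$-group of the commutant modulo the trace class
of a Hermitian operator. The only perturbation theorem needed is that of Kato
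and Rosenblum, and we find the exact spectral condition under which the
description holds. For commuting $n$-tuples and the Lorentz $(n,1)$ ideal, we
derive the canonical direct summand of $K_0$ from one Plancherel estimate. The
estimate covers the case $n=2$, which had been left open, and for $n=1$ it
proves the form of the Kato--Rosenblum theorem that we use.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A trace-class perturbation of a Hermitian operator $T$ does not change the
multiplicity function of its absolutely continuous part. This is the
Kato--Rosenblum theorem (see \cite{Kato}), and Voiculescu showed in \cite{V}
that it leads to the computation of a $K$-group: when the spectrum of $T$ is
all essential, absolutely continuous multiplicity classifies the $K_0$-classes
of the commutant of $T$ modulo the trace class. His proof combines a quoted
estimate for eigenvalues in spectral gaps, the existence of trace-norm
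quasicentral approximate units for singular operators, and the normed-ideal
version of the non-commutative Weyl--von~Neumann theorem \cite{V1}. One could
also start from the Carey--Pincus classification of Hermitian operators modulo
the trace class \cite{CP}. For commuting $n$-tuples with $n\ge3$, a canonical
direct summand of $K_0$ is obtained in \cite{V} from the wave operator theorem
of \cite{V2}, which again depends on the theory of quasicentral approximate
units.

In this note we prove these theorems of \cite{V} without that machinery. For
one operator, covering a null set by short intervals makes the singular part
diagonal, an inequality for matrices locates its eigenvalues, and a shift along
approximate eigenvectors absorbs it. For $n$-tuples, we check directly that the
sequence defining a wave operator is Cauchy, by integrating a gradient along
rays. The passage between $K_0$ and operator theory follows \cite{V}; the
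simplification is in the operator theory. The classical sources of the
arguments are given in Remarks~3.1 and~4.1.

There are three further sections. Section~\ref{sec2} fixes notation and
translates equivalence of projections into a statement about compressions.
Section~\ref{sec3} treats one operator. The main result is Theorem~3.2, where
the hypothesis of \cite{V} is weakened to a necessary and sufficient one. The
same lemmas handle the other separable ideals, in the generality suggested in
\cite[Remark~3.3]{V}. Section~\ref{sec4}, which does not use
Section~\ref{sec3}, treats $n$-tuples for all $n\ge2$ and includes a proof of
the Kato--Rosenblum theorem in the form stated in 2.5. Our four theorems carry
the numbers of their counterparts in the arXiv version of \cite{V}.

\section{Preliminaries}
\label{sec2}

\noindent{\bf 2.1.} Hilbert spaces are separable, $\cH$ is
infinite-dimensional, and all operators are bounded. An operator is called
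diagonal if it has an orthonormal basis of eigenvectors. We write $\sigma_e$ for
the essential spectrum and $s_1(K)\ge s_2(K)\ge\dots$ for the singular values of
a compact operator $K$. The Lorentz ideal $\cC_n^-$ is defined by the norm
\[
|K|_n^-=\sum_{r\ge1}s_r(K)\,r^{-1+1/n}.
\]
For $n=1$ this is the trace class $(\cC_1,|\ |_1)$. Given an $n$-tuple
$\tau=(T_j)_{1\le j\le n}$ of Hermitian operators on $\cH$ and a normed ideal
$\cJ$, we denote the commutant of $\tau$ by $(\tau)'$ and put
\[
\cE(\tau;\cJ)=\{X\in{\mathcal B}(\cH)\mid [T_j,X]\in\cJ,\ 1\le j\le n\}.
\]

\head{2.2.} The unital $*$-algebras
$\cM_k\cE(\tau;\cJ)=\cE(\tau\otimes I_k;\cJ)$ are stable under holomorphic
functional calculus, by Cauchy's formula and the identity
$[T,(z-X)^{-1}]=(z-X)^{-1}[T,X](z-X)^{-1}$. So $K_0$ has the description
familiar from $C^*$-algebras (\cite[Sections~4 and~5]{B}). It is the
Grothendieck group of the orthogonal projections in these matrix algebras, added
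by $\oplus$, where $P\sim Q$ if $P=V^*V$ and $Q=VV^*$ for a matrix $V$ over
$\cE(\tau;\cJ)$.

\head{2.3.} For Hermitian operators $A,B$, possibly on different spaces, we
write $A\approx B$ if $UA-BU\in\cJ$ for some unitary $U$. This is an equivalence
relation which respects finite direct sums. It is used with $\cJ=\cC_1$, except
in Theorem~3.3. If $P\in\cM_k\cE(T;\cJ)$ is a projection, let $T_P$ be the
compression of $T\otimes I_k$ to $P\cH^k$. The off-diagonal corners of
$T\otimes I_k$ with respect to $P$ lie in $\cJ$, so
\begin{equation}\label{split}
T\otimes I_k\approx T_P\oplus T_{I-P}.
\end{equation}
For the same reason, if $Q$ is another such projection and $V$ is a partial
isometry from $P\cH^k$ onto $Q\cH^k$, then $[T\otimes I_k,V]$ equals
$T_QV-VT_P$ modulo $\cJ$. Hence
\begin{equation}\label{equiv}
P\sim Q\iff T_P\approx T_Q .
\end{equation}

\head{2.4.} Suppose the $T_j$ commute. Let $\cH_{ac}(\tau)$ be the Lebesgue
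absolutely continuous subspace, $E_{ac}(\tau)$ its projection, and
$\mac(\tau):\bR^n\to\{0,1,\dots,\infty\}$ the multiplicity function of $\tau$ on
this subspace. Functions are identified when they agree almost everywhere. Put
$\omega(\tau)=\{\mac(\tau)=\infty\}$, and let $\cF(\tau)$ be the group of
measurable $f:\bR^n\setminus\omega(\tau)\to{\mathbb Z}$ with
$|f|\le k\mac(\tau)$ for some $k$.

By the spectral theorem, $\mac$ is additive under direct sums and determines the
absolutely continuous part up to unitary equivalence. Moreover each $f\ge0$ in
$\cF(\tau)$, extended by $0$, is the multiplicity function of $\tau\otimes I_k$
on a reducing subspace of $\cH_{ac}(\tau)^k$, for some $k$. These $f$ generate
$\cF(\tau)$.

\head{2.5.} We use the Kato--Rosenblum theorem in this form: {\em if
$A\approx B$ modulo $\cC_1$, then $\mac(A)=\mac(B)$.} See
\cite[Theorem~X.4.4]{Kato}, or the case $n=1$ of Corollary~4.1 below.

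\section{Results for a single Hermitian operator}
\label{sec3}

Throughout this section $T$ is a Hermitian operator on $\cH$, and
\[
d(x)=\operatorname{dist}(x,\sigma_e(T)),\qquad x\in\bR .
\]

\head{Theorem 3.1.} {\em The formula
\[
\fmac(T)([P]_0)=\mac(T_P)\mid\bR\setminus\omega(T)
\]
determines a unique homomorphism $\fmac(T):K_0(\cE(T;\cC_1))\to\cF(T)$, and this
homomorphism is onto.}

\pf By \eqref{split} and 2.5 we have $\mac(T_P)\le k\mac(T)$, so the right side
lies in $\cF(T)$. It is additive in $P$, and by \eqref{equiv} and 2.5 it depends
only on the equivalence class of $P$. It therefore extends uniquely to the
Grothendieck group. By 2.4, projections commuting with some $T\otimes I_k$
already give a set of generators of $\cF(T)$.\qed

\bigskip
For injectivity we must show that the singular part of $T_P$ is absorbed by $T$.
This takes three short lemmas.

\head{Lemma 3.1.} {\em If $S$ is Hermitian with singular spectral measure, then
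$S\approx D$ for some diagonal $D$.}

\pf Fix a vector $\xi$ and $\varepsilon>0$. The spectral measure $E_S$ is carried
by disjoint open intervals $\Delta_j$ of total length less than $\varepsilon$.
Normalize the non-zero vectors $E_S(\Delta_j)\xi$ to get $e_j$, and put
\[
\lambda_j=\langle Se_j,e_j\rangle,\qquad v_j=(S-\lambda_j)e_j .
\]
Then $\|v_j\|\le|\Delta_j|$, and $v_j\perp e_i$ for all $i,j$. So the Hermitian
operator
\[
K=\sum_j\big(\langle\,\cdot\,,e_j\rangle v_j+\langle\,\cdot\,,v_j\rangle e_j\big)
\]
satisfies $|K|_1\le2\varepsilon$ and $(S-K)e_j=\lambda_je_j$. Thus $S-K$ is
diagonal on the closed span $L$ of the $e_j$, which contains $\xi$. On $L^\perp$
it is again singular, by 2.5.

Now repeat the construction. Take a dense sequence $(\eta_p)$. At step $p$ work
in $(L_1\oplus\dots\oplus L_{p-1})^\perp$, with $\varepsilon=2^{-p}$ and with
$\xi$ the component of $\eta_p$ in that space. This produces $L_p$ and $K_p$,
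and we extend $K_p$ by $0$. Then $\sum K_p\in\cC_1$, and $S-\sum K_p$ is
diagonal on each $L_p$. The sum $\bigoplus L_p$ contains every $\eta_p$, so it
is the whole space.\qed

\head{Lemma 3.2.} {\em Let $A,K$ be Hermitian with $K\in\cC_1$, and let
$g:\bR\to[0,\infty)$ be $1$-Lipschitz. Then}
\[
\Tr g(A+K)\le\Tr g(A)+|K|_1 .
\]

\pf For matrices, write $K=K_+-K_-$ and let $\alpha_i,\beta_i,\gamma_i$ be the
eigenvalues of $A$, $A+K$, $A+K_+$ in decreasing order. The min-max principle
gives $\gamma_i\ge\max(\alpha_i,\beta_i)$, so
\[
\sum|\beta_i-\alpha_i|\le\sum(\gamma_i-\alpha_i)+\sum(\gamma_i-\beta_i)
=\Tr K_++\Tr K_-=|K|_1,
\]
and the inequality follows. It also follows when $A$ has finite spectrum and $K$
has finite rank, since the range of $K$ then lies in a finite-dimensional
subspace which reduces $A$.

In general, cut an interval containing $\sigma(A)$ into $m$ equal pieces. Let
$\varphi_m$ send each piece to a point of its closure where $g$ is smallest, and
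put $A_m=\varphi_m(A)$. Let $K_m$ be the $m$-th partial sum of the eigenvector
expansion of $K$. Then
\[
\Tr g(A_m+K_m)\le\Tr g(A_m)+|K_m|_1\le\Tr g(A)+|K|_1 .
\]
Since $g(A_m+K_m)\to g(A+K)$ in norm, Fatou's lemma finishes the proof.\qed

\head{Lemma 3.3.} {\em If $D$ is Hermitian and diagonal with $\Tr d(D)<\infty$,
then $D\oplus T\approx T$.}

\pf Moving each eigenvalue $\lambda_j$ of $D$ to a nearest point of
$\sigma_e(T)$ is a trace-class change, so we may assume
$\lambda_j\in\sigma_e(T)$. Each neighborhood of $\lambda_j$ then has an
infinite-dimensional spectral subspace for $T$. Hence we can choose, one at a
time, orthonormal vectors $f_{ij}$, $i\ge1$, with
\[
\|(T-\lambda_j)f_{ij}\|\le2^{-i-j}.
\]
Let $D_\infty=D\oplus D\oplus\cdots$, and let $V$ be the isometry taking the
$j$-th eigenvector of the $i$-th summand to $f_{ij}$. Then
$TV-VD_\infty\in\cC_1$. So $R=VV^*$ lies in $\cE(T;\cC_1)$ and
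$T_R\approx D_\infty$, and \eqref{split} gives $T\approx D_\infty\oplus T_{I-R}$.
Adding one more copy of $D$ does not change the right side, up to unitary
equivalence.\qed

\head{Theorem 3.2.} {\em The map $\fmac(T):K_0(\cE(T;\cC_1))\to\cF(T)$ is an
isomorphism if and only if $\Tr d(T)<\infty$. In particular it is an isomorphism
when $\sigma(T)=\sigma_e(T)$.}

\pf Assume $\Tr d(T)<\infty$, and let $P\in\cM_k\cE(T;\cC_1)$ be a projection.
By Lemma~3.1, $T_P\approx A\oplus D$, where $A$ is the absolutely continuous
part of $T_P$ and $D$ is diagonal. By \eqref{split} we have
$T\otimes I_k\approx A\oplus D\oplus T_{I-P}$, so Lemma~3.2 with $g=d$ shows that
$\Tr d(D)<\infty$. Lemma~3.3 now gives
\[
T_P\oplus T\approx A\oplus T .
\]
The singular part of $A\oplus T$ is that of $T$. Its absolutely continuous
multiplicity is $\infty$ on $\omega(T)$ and $\fmac(T)([P]_0)+\mac(T)$ elsewhere.
So $\fmac(T)([P]_0)$ determines $A\oplus T$ up to unitary equivalence.
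Consequently, if $[P]_0-[Q]_0$ is in the kernel of $\fmac(T)$, then
$T_P\oplus T\approx T_Q\oplus T$. By \eqref{equiv} this means
$P\oplus I\sim Q\oplus I$, and so $[P]_0=[Q]_0$.

Conversely, assume $\fmac(T)$ is injective, and let $P$ be the spectral
projection of $T$ for $\bR\setminus\sigma_e(T)$. Since $T_P$ is diagonal,
$[P]_0=0$. Hence for some $l$ and some $K\in\cC_1$ the operator
$T_P\oplus(T\otimes I_l)$ is unitarily equivalent to $T\otimes I_l+K$. For
$g=(d-\varepsilon)_+$ with $\varepsilon>0$, the operator $g(T)$ has finite rank,
and Lemma~3.2 gives
\[
(l+1)\Tr g(T)\le l\Tr g(T)+|K|_1 .
\]
Letting $\varepsilon\downarrow0$ we get $\Tr d(T)\le|K|_1$.\qed

\head{Remark 3.1.} The lemmas are known as statements. Lemma~3.1 is due to Carey
and Pincus \cite{CP}, and the proof above is the Weyl--von~Neumann construction
(\cite[X.2]{Kato}) run on a cover of a null set. The matrix inequality in
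Lemma~3.2 is a case of Lidskii's theorem; for estimates of this kind for
operators see Kato \cite{Kato2}. Lemma~3.3 is in essence the diagonal case of
the absorption theorem of \cite{V1}, and its proof is the usual Eilenberg
swindle.

\bigskip
The main theorem is now proved. We add the result for other ideals, which
\cite{V} gives for $\sigma(T)=[0,1]$. It uses two standard facts about a normed
ideal $\cJ\ne\cC_1$ in which the finite rank operators are dense. First, every
Hermitian operator is diagonal modulo $\cJ$ (Kuroda's theorem,
\cite[Theorem~X.2.3]{Kato}). Second, a compact operator $L$ lies in $\cJ$ if
$\sum_{r\le N}s_r(L)\le\sum_{r\le N}s_r(K)$ for some $K\in\cJ$ and all $N$
(\cite[Chapter~III]{GK}).

\head{Theorem 3.3.} {\em If $\cJ$ is such an ideal and $\sigma(T)=\sigma_e(T)$,
then $K_0(\cE(T;\cJ))=0$.}

\pf Let $P\in\cM_k\cE(T;\cJ)$ be a projection, and choose a diagonal $D$ with
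$T_P\approx D$ modulo $\cJ$. Then $D\oplus T_{I-P}$ is unitarily equivalent to
$T\otimes I_k+K$, with $K=K^*\in\cJ$. Given $t>0$, truncate the eigenvalues of
$K$ at $\pm t$ to get $K_t$. The function $(d-t)_+$ vanishes on the spectrum of
$T\otimes I_k+K_t$, so Lemma~3.2 gives
\[
\Tr(d(D)-t)_+\le|K-K_t|_1=\sum_r(s_r(K)-t)_+ .
\]
Thus $d(D)$ is compact, and the sum of its $N$ largest eigenvalues is at most
$Nt+\sum_r(s_r(K)-t)_+$. As $t\downarrow s_N(K)$ this bound tends to
$\sum_{r\le N}s_r(K)$, so $d(D)\in\cJ$. Changing $D$ modulo $\cJ$, we may
therefore put its eigenvalues in $\sigma_e(T)$. Lemma~3.3 gives
$T_P\oplus T\approx T$, whence $[P]_0=0$.\qed

\section{Results for commuting $n$-tuples}
\label{sec4}

For a commuting $n$-tuple $\tau$ the compressions no longer commute. As in
\cite{V}, they are replaced by a homomorphism from $\cE(\tau;\cC_n^-)$ to
$(\tau)'$. The difficulty lies in the existence of the limit which defines this
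homomorphism, and we prove it directly.

Write $E=E_{ac}(\tau)$. If $n\ge2$, let $u_m=f_m(\tau)$ be any unitaries, with
$f_m$ continuous, such that $u_mE\to0$ weakly. If $n=1$, let $u_m=e^{-imT_1}$.
By the Riemann--Lebesgue lemma this last sequence has $u_mE\to0$ weakly for
every $n$.

\head{Proposition 4.1.} {\em For every $X\in\cE(\tau;\cC_n^-)$ the limit
\[
\psi(X)=\slim_{m\to\infty}u_m^*Xu_mE
\]
exists. The map $\psi$ is a $*$-homomorphism into $(\tau)'$, and $\psi(X)=XE$ for
$X\in(\tau)'$. If $n\ge2$, then $\psi$ does not depend on the choice of $(u_m)$.}

\pf Vectors whose spectral measure has a bounded density are dense in
$\cH_{ac}(\tau)$. So it suffices to prove convergence on one such unit vector
$\xi$, with density $\rho$. Put $\xi_a=e^{-ia\cdot\tau}\xi$ for $a\in\bR^n$.
Identify the cyclic subspace of $\xi$ with $L^2(\rho\,dx)$, so that $\xi=1$. If
$h$ is the projection of a vector $\eta$ onto it, then
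$a\mapsto\langle\xi_a,\eta\rangle$ is the Fourier transform of $\bar h\rho$. Hence
$\xi_a\to0$ weakly as $|a|\to\infty$, and Plancherel's theorem gives
\begin{equation}\label{planch}
\int_{\bR^n}|\langle\xi_a,\eta\rangle|^2\,da\le M\|\eta\|^2,
\qquad M=(2\pi)^n\|\rho\|_\infty .
\end{equation}
Let $\Omega=\bR^n$ if $n\ge2$ and $\Omega=(0,\infty)$ if $n=1$. Let $c$ be the
measure of the set of unit vectors in $\Omega$, so $c=1$ if $n=1$. Define
\[
N_m(K)=\sup_{\|Y\|\le1}\int_\Omega
|\langle Ku_m\xi_a,Y\xi_a\rangle|\,|a|^{1-n}\,da .
\]

{\em Step 1: $N_m(K)\to0$ for each $K\in\cC_n^-$.} Write
$K=\sum_i s_i\langle\,\cdot\,,e_i\rangle e_i'$, with $s_i=s_i(K)$ and with
$(e_i)$, $(e_i')$ orthonormal. Then
\[
K=\sum_r(s_r-s_{r+1})V_r,\qquad
V_r=\sum_{i\le r}\langle\,\cdot\,,e_i\rangle e_i' .
\]
For $\|Y\|\le1$ we have
\begin{equation}\label{rank}
|\langle V_ru_m\xi_a,Y\xi_a\rangle|\le
\sum_{i\le r}|\langle u_m\xi_a,e_i\rangle|\,|\langle\xi_a,Y^*e_i'\rangle| .
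\end{equation}
By Cauchy--Schwarz and \eqref{planch}, the integral of the right side over
$\bR^n$ is at most $rM$. Splitting $\Omega$ at $|a|=R$ therefore gives
\begin{equation}\label{cut}
N_m(V_r)\le\int_{\Omega\cap\{|a|<R\}}\|V_ru_m\xi_a\|\,|a|^{1-n}\,da
+rMR^{1-n}.
\end{equation}
The first term is at most $cR$. With $R=r^{1/n}$ we obtain
\[
N_m(V_r)\le(c+M)\,r^{1/n}\quad\text{for all }m .
\]

Next, $N_m(V_r)\to0$ for fixed $r$. If $n\ge2$, the first term of \eqref{cut}
tends to $0$ by dominated convergence, since $u_m\xi_a\to0$ weakly, and the
second is small for large $R$. If $n=1$, then $u_m\xi_a=\xi_{a+m}$, and
\eqref{planch} and \eqref{rank} give
\[
N_m(V_r)\le\sum_{i\le r}
\Big(M\int_m^\infty|\langle\xi_a,e_i\rangle|^2\,da\Big)^{1/2}\longrightarrow0 .
\]
Finally $N_m(K)\le\sum_r(s_r-s_{r+1})N_m(V_r)$. Dominated convergence applies to
this series, because
\[
\sum_r(s_r-s_{r+1})r^{1/n}=\sum_rs_r\big(r^{1/n}-(r-1)^{1/n}\big)\le|K|_n^- .
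\]

{\em Step 2: convergence.} Put $K_j=[T_j,X]$ and $Z=u_m^*Xu_m-u_l^*Xu_l$. Since
$X$ commutes modulo compact operators with every continuous function of $\tau$,
the operator $Z$ is compact. So the smooth function $G(a)=\|Z\xi_a\|^2$ tends to
$0$ at infinity, and $G(0)$ is at most the integral of $|\nabla G|$ along any
ray from the origin. Averaging over the rays in $\Omega$, we get
\[
\|Z\xi\|^2\le\frac1c\int_\Omega|\nabla G(a)|\,|a|^{1-n}\,da .
\]
Since $\langle T_jZ\xi_a,Z\xi_a\rangle$ is real,
\[
\begin{aligned}
\partial_jG(a)&=2\operatorname{Re}\langle i[T_j,Z]\xi_a,Z\xi_a\rangle\\
&=2\operatorname{Re}\big(i\langle K_ju_m\xi_a,u_mZ\xi_a\rangle
-i\langle K_ju_l\xi_a,u_lZ\xi_a\rangle\big).
\end{aligned}
\]
As $\|Z\|\le2\|X\|$, it follows that
\[
\|u_m^*Xu_m\xi-u_l^*Xu_l\xi\|^2\le
\frac{4\|X\|}{c}\sum_j\big(N_m(K_j)+N_l(K_j)\big).
\]
By Step~1 the sequence $u_m^*Xu_m\xi$ is Cauchy, so $\psi(X)$ exists.

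{\em Step 3: properties of the limit.} Since $K_j$ is compact,
\[
[T_j,u_m^*Xu_mE]=u_m^*K_ju_mE\longrightarrow0\quad\text{strongly}.
\]
Thus $\psi(X)\in(\tau)'$, and in particular $\psi(X)=E\psi(X)E$. So $\psi(X)$ is
the strong limit of $Eu_m^*Xu_mE$, which shows that $\psi(X^*)=\psi(X)^*$. It
also gives $\psi(XY)=\psi(X)\psi(Y)$, because the bounded sequence $u_m^*Xu_m$
converges to $\psi(X)$ on the range of $\psi(Y)$. For $X\in(\tau)'$ the sequence
is constant. If $n\ge2$, two choices of $(u_m)$ can be interlaced, so they give
the same limit.\qed

\head{Corollary 4.1.} {\em Let $n\ge1$, and let $\tau,\tilde\tau$ be $n$-tuples
of commuting Hermitian operators with $\tilde T_j-T_j\in\cC_n^-$ for all $j$.
Then there is a partial isometry $W$ from $\cH_{ac}(\tau)$ onto
$\cH_{ac}(\tilde\tau)$ with $WT_j=\tilde T_jW$ for all $j$.}

\pf Apply the proposition to $\tau\oplus\tilde\tau$ and
$X(\xi\oplus\eta)=0\oplus\xi$. The projections $X^*X$ and $XX^*$ commute with
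$\tau\oplus\tilde\tau$, so
\[
\psi(X)^*\psi(X)=E_{ac}(\tau)\oplus0,\qquad
\psi(X)\psi(X)^*=0\oplus E_{ac}(\tilde\tau).
\]
Take for $W$ the lower left corner of $\psi(X)$.\qed

\bigskip
What remains is formal, and we proceed as in \cite{V}. Assume $n\ge2$ and
$\cH_{ac}(\tau)=\cH$. Write $\psi(\tau)$ for $\psi$, and $i(\tau)$ for the
inclusion of $(\tau)'$ in $\cE(\tau;\cC_n^-)$. Then
$\psi(\tau)\circ i(\tau)$ is the identity.

By 2.4, two projections in $\cM_k((\tau)')$ are equivalent exactly when the
restrictions of $\tau\otimes I_k$ to their ranges have the same multiplicity
function. Restricting this function to $\bR^n\setminus\omega(\tau)$ defines a
homomorphism $\alpha(\tau):K_0((\tau)')\to\cF(\tau)$, which is onto by 2.4. If
the functions for $P$ and $Q$ agree off $\omega(\tau)$, then those for
$P\oplus I$ and $Q\oplus I$ agree everywhere. So $\alpha(\tau)$ is an
isomorphism. The maps
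\[
\iota(\tau)=K_0(i(\tau))\circ\alpha(\tau)^{-1},\qquad
\fmac(\tau)=\alpha(\tau)\circ K_0(\psi(\tau))
\]
then satisfy $\fmac(\tau)\circ\iota(\tau)=\mathrm{id}$.

Let $\tilde\tau$ be another absolutely continuous commuting $n$-tuple, congruent
to $\tau$ modulo $\cC_n^-$. The two tuples have the same algebra $\cE$. The
operator $W$ of Corollary~4.1 is now unitary, so $\cF(\tilde\tau)=\cF(\tau)$.
Also $W\in\cE$, because $[T_j,W]=(T_j-\tilde T_j)W$. The inner automorphism
$\theta=\operatorname{Ad}W$ of $\cE$ carries $\tau$ to $\tilde\tau$, so it
restricts to an isomorphism $\theta':(\tau)'\to(\tilde\tau)'$, and
\[
\begin{gathered}
\theta\circ i(\tau)=i(\tilde\tau)\circ\theta',\qquad
\psi(\tilde\tau)\circ\theta=\theta'\circ\psi(\tau),\\
\alpha(\tilde\tau)\circ K_0(\theta')=\alpha(\tau).
\end{gathered}
\]
Since $K_0(\theta)$ is the identity, these relations give
$\iota(\tilde\tau)=\iota(\tau)$ and $\fmac(\tilde\tau)=\fmac(\tau)$. This proves
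the following.

\head{Theorem 4.1.} {\em Let $n\ge2$, and let $\tau$ be an $n$-tuple of commuting
Hermitian operators with $\cH_{ac}(\tau)=\cH$. For any unitaries $u_m=f_m(\tau)$,
$f_m$ continuous, which tend weakly to $0$, the strong limit of $u_m^*Xu_m$
defines one and the same $*$-homomorphism
$\psi(\tau):\cE(\tau;\cC_n^-)\to(\tau)'$. Multiplicity gives an isomorphism
$\alpha(\tau):K_0((\tau)')\to\cF(\tau)$. The map $\iota(\tau)$ embeds $\cF(\tau)$
in $K_0(\cE(\tau;\cC_n^-))$ as a direct summand, with left inverse
$\fmac(\tau)=\alpha(\tau)\circ K_0(\psi(\tau))$. The group $\cF(\tau)$ and the
maps $\iota(\tau)$, $\fmac(\tau)$ are unchanged when $\tau$ is replaced by an
absolutely continuous commuting $n$-tuple congruent to it modulo $\cC_n^-$.}

\head{Remark 4.1.} For $n\ge3$, Proposition~4.1 is due to Voiculescu \cite{V2};
see also the earlier work of Voigt \cite{Voigt} on commuting tuples. For $n=1$
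our argument is a form of Pearson's proof of the Kato--Rosenblum theorem
\cite{P}. The use of a compact difference $Z$ is his idea, and \eqref{planch} is
Rosenblum's lemma \cite{R}. We combine these with the potential estimate behind
the fact that a function on $\bR^n$ with gradient in the Lorentz space $L^{n,1}$
is continuous (see \cite{S}).

\head{Remark 4.2.} The only property of $n\ge2$ used in Proposition~4.1 is that
$R^{1-n}\to0$ in \eqref{cut}, so pairs need no separate treatment. In particular
the operator of Corollary~4.1 is
\[
W=\slim_{|a|\to\infty}e^{ia\cdot\tilde\tau}e^{-ia\cdot\tau}E_{ac}(\tau)
\]
for $n=2$ as well. The strong convergence for pairs is listed as open in
\cite[Remark~4.1]{V}, \cite[Section~7]{V3} and \cite{BV}, and we know of no
earlier proof. Li \cite{L} obtains wave operators for commuting tuples of
unitaries, pairs included, under a different hypothesis of joint smoothness.

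\end{document}
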